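\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
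\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\LARGE\bf On the existence of natural curved analogues of equivariant
differential operators}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bordemann's proof of Lecomte's conjecture extends the projectively
equivariant ordering prescription from flat space to all projective
structures. We determine all flag manifolds $G/P$ for which such an
extension is automatic, in the sense that every equivariant differential
operator between arbitrary homogeneous vector bundles extends naturally
to all Cartan geometries of type $(G,P)$. This holds exactly when each
simple factor of the complexification of $G/P$ is a projective space, a
quadric of odd dimension, the adjoint variety of $G_2$, or the full flag
variety of $SL_3$. For these types we construct formal normal charts
which change by elements of $P$, so that multilinear and nonlinear
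operators extend as well. The problem is shown to be equivalent to a
$P$-equivariant Poincar\'e lemma for formal functions, which we decide
in category $\cO$. For almost Hermitian symmetric and parabolic contact
structures, the answer is the same if only regular normal geometries
are considered.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be a real semisimple Lie group, $P$ a parabolic subgroup, and
$X=G/P$. The Cartan geometries of type $(G,P)$ are the curved versions
of $X$; they include projective, conformal and CR structures. A
differential operator which is defined naturally on all these geometries
restricts to a $G$-equivariant operator on $X$, and is called a
\emph{curved analogue} of its restriction. Equivariant operators can be
found by algebra, so one wants to know when this restriction can be
reversed.

Ordering prescriptions, that is, right inverses of the principal symbol
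map, are a test case. Lecomte and Ovsienko \cite{LO99} found an
$\fsl(m+1,\R)$-equivariant prescription for densities on $\R^m$. Lecomte
conjectured that it has a curved analogue, and Bordemann \cite{Bor02}
proved this by lifting connections and symbols to a bundle of densities.
At the end of his paper he asked what happens at the resonant weights,
for other natural bundles, and for conformal structures. Mathonet and
Radoux \cite{MR05} then showed that, for densities and at all weights, a
natural projectively invariant prescription exists as soon as a flat one
does. Other bundles and other geometries were treated, away from
critical weights, in \cite{Han07}, \cite{MR10} and \cite{CSi10}.

Linear operators have a longer history. The operators of the
Bernstein--Gelfand--Gelfand resolutions have curved analogues for every
$(G,P)$, see \cite{CSS01} and \cite{CD01}. In conformal geometry,
Eastwood and Slov\'ak \cite{ES97} extended the operators between
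irreducible bundles, apart from the longest ones in even dimension, by
lifting them to semi-holonomic Verma modules; see \cite{SS24} for a
survey. On the other hand, Graham \cite{Gra92} and Gover and Hirachi
\cite{GH04} proved that the high powers of the Laplacian have no curved
analogue in even dimension at least four.

The aim of this article is to find all types $(G,P)$ which obey the
following \emph{transfer principle}: every equivariant differential
operator between homogeneous vector bundles on $X$ has a curved
analogue. The bundles need not be irreducible. This matters for ordering
prescriptions, whose target is a bundle of differential operators.
Theorem \ref{TMain} says that the principle holds if and only if every
simple factor of the complexified pair $(\fg,\fp)$ occurs in the
following list, where $\Sigma$ is the set of crossed simple roots:
\[
\begin{array}{lll}
\fg&\Sigma&\text{flag variety}\\ \hline
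A_n&\{\alpha_1\}\text{ or }\{\alpha_n\}&\mathbb P^n\\
C_n&\{\alpha_1\}&\mathbb P^{2n-1}\\
B_n&\{\alpha_1\}&\text{the quadric }Q^{2n-1}\\
G_2&\{\alpha_1\}\text{ or }\{\alpha_2\}&Q^5\text{ or the adjoint variety}\\
A_2&\{\alpha_1,\alpha_2\}&\text{full flags in }\C^3
\end{array}\tag{L}
\]
Projective, contact projective, odd-dimensional conformal, $(2,3,5)$,
$G_2$ contact and three-dimensional CR structures are thus covered. For
the types in (L) nonlinear operators extend too, and the ordinary jet
bundles are associated bundles of the Cartan bundle. For every other
type, some linear operator has no curved analogue.

The idea is as follows. A point $u$ of the Cartan bundle determines a
chart, by means of the flows of the constant vector fields. In general
this chart is equivariant only under the Levi factor of $P$. Suppose
that one could correct it to a formal chart $\Exp_u$ with
$\Exp_{up}(g)=\Exp_u(pg)$ for all $p\in P$. Then the formula
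\[
 D^\omega(f)(u):=D(f\circ\Exp_u)(e)\tag{$*$}
\]
would transfer every equivariant operator $D$ at once. The projective
normal coordinates of Veblen and Thomas \cite{VT25} are the prototype
of such charts. To construct them in general we follow Bordemann in
passing to a larger space, but we use a universal one, whose enveloping
algebra is the semi-holonomic algebra of \cite{ES97}. It is a principal
bundle with connection over $X$, and the desired chart is an equivariant
choice of gauge. For this choice it is enough to have a $P$-equivariant
operator $h$ on formal $1$-forms at the origin $o\in X$ such that
\[
 h(df)=f-f(o).\tag{$**$}
\]
Conversely, differentiating curved analogues at the flat geometry
produces such an $h$. On projective space one can integrate along
straight segments. In general, $(**)$ asks for a section over $\fp$ of
one particular map of generalized Verma modules, and we decide when this
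section exists.

Section 1 contains the definitions. In Section 2 we show that $(**)$ is
necessary for the transfer principle, and in Section 3 we use it to
construct the charts. Section 4 solves $(**)$ for the list (L), by means
of Jantzen's determinant formula. Section 5 excludes all other types;
two cases of rank two are left to Appendix \ref{AppB}. The main theorem
is assembled in Section 6. There we also prove that, for almost
Hermitian symmetric and parabolic contact structures, the negative part
remains true among regular normal geometries. Section 7 returns to
ordering prescriptions, and some open problems follow. Appendix
\ref{AppA} states the results on category $\cO$ which we quote.

\subsubsection*{Notations}

The Lie algebra of $G$ is graded, $\fg=\bigoplus_i\fg_i$, with
$\fl=\fg_0$, $\fn=\bigoplus_{i>0}\fg_i$, $\fn^-=\bigoplus_{i<0}\fg_i$ and
$\fp=\fl\oplus\fn$. We assume that $\fp$ contains no simple ideal of
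$\fg$, and we put $N=\dim\fn$. The Maurer--Cartan form of $G$ is
$\omega_0$. For a finite-dimensional $P$-module $E$ we write
$V(E)=U(\fg)\otimes_{U(\fp)}E$. The module induced from the trivial
representation is $V$, its generator is $v$, and $I=U(\fg)\fg v$ is its
submodule of codimension one. Our reference for Cartan geometries is
\cite{CS09}.

\section{Natural operators and normal charts}

A \emph{Cartan geometry} of type $(G,P)$ is a principal $P$-bundle
$\cG\to M$ with an equivariant form $\omega\in\Omega^1(\cG,\fg)$ which
reproduces the generators of the fundamental vector fields and is
bijective on every tangent space. No condition is imposed on the
curvature. The vector fields $\hat Y=\omega^{-1}(Y)$ satisfy
\begin{equation}\label{EqBracket}
 [\hat A,\hat Y]=\widehat{[A,Y]}\qquad(A\in\fp,\ Y\in\fg).
\end{equation}
We identify the sections of $\cG\times_PE$ with the equivariant
functions $\cG\to E$, and denote their space by $\Gamma(E)$.

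\begin{defi}\label{DNatural}
A \emph{natural operator} from $E$ to $F$ assigns to every Cartan
geometry a map $D^\omega:\Gamma(E)\to\Gamma(F)$. It must commute with
pull-back by local isomorphisms, and be given in local trivializations
by a smooth function of finite jets of $\omega$ and of the argument. It
is a \emph{curved analogue} of the $G$-equivariant operator
$D^{\omega_0}$ on $X$.
\end{defi}

Operators with several arguments are included by taking a direct sum for
$E$. A curved analogue of a linear or multilinear operator is required
to be linear or multilinear.

\begin{defi}
A system of \emph{normal charts} assigns to every Cartan geometry and
every $u\in\cG$ the infinite jet $\Exp_u$, along the fibre $P\subset G$,
of a local morphism of principal bundles $G\to\cG$, such that:
\begin{enumerate}
\item $\Exp_u(e)=u$ and $\omega_u\circ T_e\Exp_u=\id_\fg$;
\item $\Exp_{up}(g)=\Exp_u(pg)$ for all $p\in P$;
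\item on $(G,\omega_0)$, $\Exp_u$ is the left translation by $u$;
\item the assignment commutes with local isomorphisms, and each finite
jet of $\Exp_u$ depends smoothly on a finite jet of $\omega$ at $u$.
\end{enumerate}
\end{defi}

\begin{prop}\label{PTransfer}
If normal charts exist, every $G$-equivariant differential operator $D$,
linear or not, has the curved analogue $(*)$. Moreover, there are
natural isomorphisms
\[
 J^k(\cG\times_PE)\cong\cG\times_PJ^k_o(G\times_PE)
\]
which commute with the jet projections and are the identity on
$S^kT^*M\otimes(\cG\times_PE)$.
\end{prop}

\begin{proof}
For $f\in\Gamma(E)$, the composite $f\circ\Exp_u$ is a formal section of
$G\times_PE$ at $o$. By property 2 and the equivariance of $D$,
\[
 D^\omega(f)(up)=D(f\circ\Exp_u)(p)=p^{-1}D^\omega(f)(u).
\]
So $D^\omega(f)$ is a section, and properties 3 and 4 show that
$D^\omega$ is a curved analogue. The isomorphisms are given by
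$f\mapsto j^k_o(f\circ\Exp_u)$. They preserve the order of vanishing and
the leading term by property 1.
\end{proof}

\section{Equivariant homotopies}

Let $\cO_X$ be the algebra of formal functions on $X$ at $o$, let
$\fm_X$ be its maximal ideal, and let $\Omega^1_X$ be the space of
formal $1$-forms.

\begin{defi}
An \emph{equivariant homotopy} is a continuous $P$-equivariant linear
map $h:\Omega^1_X\to\fm_X$ which satisfies $(**)$. It is
\emph{normalized} if $d(h\eta)$ and $\eta$ agree at $o$ for every
$\eta\in\Omega^1_X$.
\end{defi}

The formal sections of $G\times_PE$ at $o$ form the dual of $V(E^*)$,
through $\langle a\otimes\lambda,f\rangle=\lambda((af)(e))$, where
$a\in U(\fg)$ acts as a left-invariant operator. Equivariant linear
differential operators from $E$ to $F$ correspond in this way to
$P$-maps $F^*\to V(E^*)$. The exterior derivative is dual to the
surjection
\[
 \delta:V(\fg/\fp)\to I,\qquad a\otimes(Y+\fp)\mapsto aYv.
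\]
An equivariant homotopy is therefore the transpose of a $P$-equivariant
section $\sigma$ of $\delta$. It is normalized if and only if
$\sigma(Yv)=1\otimes(Y+\fp)$ for all $Y\in\fg$; we then call $\sigma$
normalized too.

\begin{lemma}\label{LReal}
\begin{enumerate}
\item A (normalized) equivariant homotopy exists if and only if the
complexification of $\delta$ has a (normalized) $\fp_\C$-linear section.
\item If two complex pairs $(\fg,\fp)$ have normalized sections, so has
their direct sum.
\end{enumerate}
\end{lemma}

\begin{proof}
1. One direction is clear. For the other, the real part of a complex
section is a real $\fp$-linear section. The group $P$ acts on $I$ and
$V(\fg/\fp)$ through the group of automorphisms of $\fg$ which preserve
$\fp$. This real algebraic group has Lie algebra $\fp$ and finitely many
components, so we can average over its group of components. Both steps
preserve the normalization.

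2. Write a formal $1$-form on the product as $\eta_1+\eta_2$, according
to the two factors, and put
\[
 (h\eta)(y_1,y_2)=h_1\big(\eta_1(\cdot,y_2)\big)(y_1)
                 +h_2\big(\eta_2(o,\cdot)\big)(y_2).
\]
This map is $\fp$-equivariant, normalized, and satisfies $(**)$.
\end{proof}

\begin{prop}\label{PNecessary}
If every equivariant linear differential operator has a curved analogue,
then an equivariant homotopy exists.
\end{prop}

\begin{proof}
Let $I_{\le k}\subset I$ be the sum of the homogeneous components of
degrees $-1,\dots,-k$. It is a finite-dimensional $P$-submodule, and its
inclusion in $V$ defines an equivariant operator
$D:C^\infty(X)\to\Gamma(I_{\le k}^*)$ which kills constants.

On $X$ we identify $\Gamma(\fg)$ with $C^\infty(X)\otimes\fg$ by sending
$f$ to $gP\mapsto\Ad(g)f(g)$. Then $D\otimes\id_\fg$ is an equivariant
operator from $\fg$ to $I_{\le k}^*\otimes\fg$. Let $D^\omega$ be a
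curved analogue of it. For $\varphi\in\Omega^1(X)\otimes\fg$, the form
\begin{equation}\label{EqDeform}
 \omega_\varepsilon=\omega_0+\varepsilon\Ad(g^{-1})\varphi
\end{equation}
is a Cartan connection near any given fibre when $\varepsilon$ is small.
We regard $Y\in\fg$ as a constant section and put
\[
 R(\varphi,Y)=\frac{d}{d\varepsilon}\Big|_{0}D^{\omega_\varepsilon}(Y).
\]
This expression is linear in $Y$ and is a linear differential operator
in $\varphi$. It is $G$-equivariant by naturality.

Let $\xi\in C^\infty(X)\otimes\fg$ have compact support. For small
$\varepsilon$, the map $\Phi_\varepsilon(g)=\exp(\varepsilon\xi(gP))g$
is an automorphism of the bundle $G\to X$. Up to terms of order
$\varepsilon^2$,
\[
 \Phi_\varepsilon^*\omega_0=\omega_0+\varepsilon\Ad(g^{-1})d\xi,
 \qquad \Phi_\varepsilon^*Y=Y-\varepsilon[\xi,Y].
\]
Naturality gives
$D^{\Phi_\varepsilon^*\omega_0}(\Phi_\varepsilon^*Y)=0$. Differentiating
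with $\xi=f\otimes Z$, we obtain
\begin{equation}\label{EqGauge}
 R(df\otimes Z,Y)=Df\otimes[Z,Y].
\end{equation}
Let $(Z_i)$ and $(Z^i)$ be dual bases for the Killing form $B$. Since
$\sum_{i,j}B([Z_i,Z_j],[Z^i,Z^j])=-\dim\fg$, the equivariant operator
\[
 R_0(\eta)=-\frac1{\dim\fg}\sum_{i,j}
 B\big(R(\eta\otimes Z_i,Z_j),[Z^i,Z^j]\big)
\]
satisfies $R_0\circ d=D$. In other words, $\delta$ has a $P$-equivariant
section over $I_{\le k}$.

Such sections preserve degrees, so for each $k$ they form a nonempty
affine space of finite dimension. The images of the restriction maps
between these spaces stabilize. Hence the inverse limit is nonempty, and
any of its elements is a section over $I$.
\end{proof}

\section{Equivariant lift to the semi-holonomic algebra}

Let $\bar\fg$ be the Lie algebra generated by a copy $\iota(\fg)$ of the
vector space $\fg$, subject only to
\[
 [\iota A,\iota Y]=\iota[A,Y]\qquad(A\in\fp,\ Y\in\fg).
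\]
The group $P$ acts on it by automorphisms. Let $q:\bar\fg\to\fg$ be the
homomorphism with $q\iota=\id$, and let $\fr$ be its kernel. The modules
$\bar V(E)=U(\bar\fg)\otimes_{U(\fp)}E$ are the semi-holonomic modules
of \cite{ES97}. By (\ref{EqBracket}), $\iota Y\mapsto\hat Y$ defines an
action of $\bar\fg$ by vector fields on every Cartan bundle.

Let $\cO_G\supset\fm_G$ be the algebra of formal functions on $G$ at $e$
and its maximal ideal. For a vector space $Z$, we write $\cO_G\hot Z$
for the formal power series with coefficients in $Z$. By the
Baker--Campbell--Hausdorff formula, $\exp(\fm_G\hot\bar\fg)$ is a group
inside $\cO_G\hot U(\bar\fg)$. Let
$\mathbf g\in\exp(\fm_G\hot\fg)$ be the tautological series
$g\mapsto\exp(\log g)$. We let $P$ act on all these series by
conjugation, both on $G$ and on the coefficients.

\begin{defi}
A \emph{lift} is a series $\tau\in\exp(\fm_G\hot\bar\fg)$ such that
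$q(\tau)=\mathbf g$ and $\hat A\tau=\tau\,\iota A$ for all $A\in\fp$.
Here $\hat A$ is the left-invariant vector field on $G$.
\end{defi}

\begin{theorem}\label{TLift}
A normalized equivariant homotopy determines a $P$-invariant lift $\tau$
whose differential at $e$ is $\iota$.
\end{theorem}

\begin{proof}
One lift is given by
\[
 \tau_0(\exp x\exp a)=\exp(\iota x)\exp(\iota a)
 \qquad(x\in\fn^-,\ a\in\fp).
\]
For any lift $\tau$, the series $\tau\tau_0^{-1}$ is killed by all
$\hat A$ and is mapped to $1$ by $q$. So the lifts are exactly the
series $e^\xi\tau_0$ with $\xi\in\fm_X\hot\fr$.

To a lift we attach the formal $1$-form
\[
 \theta(\tau)=d\tau\,\tau^{-1}-\tau\,\iota(\omega_0)\,\tau^{-1}.
\]
It is killed by $q$ and vanishes on the fields $\hat A$. Each of its two
terms is invariant under these fields; for the second one, use
$L_{\hat A}\omega_0=-[A,\omega_0]$ and the relations of $\bar\fg$. Hence
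$\theta(\tau)\in\Omega^1_X\hot\fr$. The form $\theta_0=\theta(\tau_0)$
vanishes at $o$, and
\[
 \theta(e^\xi\tau_0)=d\xi+\sum_{j\ge1}
 \frac{(\mathrm{ad}\,\xi)^j}{(j+1)!}\,d\xi+e^{\mathrm{ad}\,\xi}\theta_0 .
\]
We apply $h$ to each coefficient and impose the gauge condition
$h\theta(\tau)=0$. By $(**)$ it reads
\begin{equation}\label{EqFix}
 \xi=-h\Big(\sum_{j\ge1}\frac{(\mathrm{ad}\,\xi)^j}{(j+1)!}\,d\xi
       +e^{\mathrm{ad}\,\xi}\theta_0\Big).
\end{equation}
The grading element of $\fg$ decomposes $\fm_X$ and $\Omega^1_X$ into
finite-dimensional pieces of strictly positive degree, and $h$ preserves
this degree. Thus the part of degree $k$ on the right of (\ref{EqFix})
involves only parts of $\xi$ of degree less than $k$. The equation
therefore has exactly one solution.

The group $P$ permutes the lifts, and both $\theta$ and $h$ are
equivariant. By uniqueness, $\tau=e^\xi\tau_0$ is $P$-invariant.
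Finally, the argument of $h$ in (\ref{EqFix}) vanishes at $o$. Since $h$
is normalized, $\xi$ has no linear term, and $d\tau=d\tau_0=\iota$
at $e$.
\end{proof}

\begin{cor}\label{CCharts}
If a normalized equivariant homotopy exists, then normal charts exist,
and each projection $\bar V(E)\to V(E)$ has a $P$-equivariant section.
\end{cor}

\begin{proof}
Let the coefficients of $\tau$ act on $C^\infty(\cG)$. Since $\tau$ is
the exponential of a derivation, $f\mapsto(\tau f)(u)$ is a homomorphism
of algebras $C^\infty(\cG)\to\cO_G$. It is the pull-back by a formal map
$\Exp_u:(G,e)\to(\cG,u)$. The equation $\hat A\tau=\tau\,\iota A$ says
that this map intertwines the fundamental vector fields, so it is the
jet of a bundle morphism.

Property 1 follows from $d_e\tau=\iota$. The invariance of $\tau$ reads
$\tau(pgp^{-1})=\Ad(p)\tau(g)$. Together with the equivariance of
$\omega$ it gives
\[
 \Exp_{up}(g)=\Exp_u(pgp^{-1})p=\Exp_u(pg).
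\]
On the flat geometry $\bar\fg$ acts through $q$, and $q(\tau)=\mathbf g$
gives property 3. Each coefficient of $\tau$ acts as a fixed polynomial
in the fields $\hat Y$, which gives property 4.

The map $U(\fg)\to U(\bar\fg)$, $a\mapsto(a\tau)(e)$, in which $a$ now
differentiates the series, is a section of $q$. It is $P$-equivariant
and right $U(\fp)$-linear. Tensoring it with $E$ proves the last
assertion.
\end{proof}

\section{Existence of equivariant homotopies}

In this section and the next, $\fg$ is complex, and a \emph{section} is
a $\fp$-linear section of $\delta$. We use the notation and the facts
(A1)--(A4) of Appendix \ref{AppA}.

The module $V(\fg/\fp)$ is filtered by generalized Verma modules with
highest weights $-\gamma$, for certain roots $\gamma$ of $\fn$. The
Casimir element acts on such a module by
\begin{equation}\label{EqCasimir}
 |\rho-\gamma|^2-|\rho|^2=|\gamma|^2\big(1-\langle\rho,\gamma^\vee\rangle\big),
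\end{equation}
which is zero if $\gamma$ is simple and negative otherwise. Therefore
\[
 V(\fg/\fp)=V^1\oplus V',\qquad
 V^1=V(\fg_{-1})=\bigoplus_{\alpha\in\Sigma}V_{s_\alpha},\qquad
 \delta(V')=0 .
\]
So a section exists if and only if there is one with values in $V^1$.

Let $\cC(\fp)$ be the category of $\fp$-modules which are unions of
finite-dimensional submodules and are semisimple over $\fl$. For a
simple finite-dimensional $\fl$-module $E$, let
$\nabla(E)=\bigoplus_k\Hom(U(\fn)_k,E)$ be the coinduced module. For
$Z$ in $\cC(\fp)$ we have $\Hom_\fp(Z,\nabla(E))=\Hom_\fl(Z,E)$, so
$\nabla(E)$ is injective. The projection $V(E)\to E$ induces a map
\[
 S_0:V(E)\to\nabla(E)
\]
whose kernel is the maximal proper submodule. Both sides have the same
character. Hence \emph{a simple generalized Verma module is injective
in $\cC(\fp)$.}

\begin{defi}
The pair $(\fg,\fp)$ is of \emph{chain type} if $\fg$ is simple,
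$\Sigma=\{\alpha\}$, and $W^\fp$ has exactly one element $w_j$ of each
length $j=0,\dots,N$.
\end{defi}

\begin{lemma}\label{LChain}
The pairs of chain type are those in the first four lines of {\rm(L)}.
\end{lemma}

\begin{proof}
Every length from $0$ to $N$ occurs, so the condition is
$|W^\fp|=N+1$. It holds for the listed pairs. The elements of length two
correspond to the neighbours of $\alpha$ in the Dynkin diagram, so
$\alpha$ must be an end node. For the end nodes not in (L), the pairs
$(N,|W^\fp|)$ are:
\[
\begin{array}{ll}
B_n,C_n\ (n\ge3):&(n(n+1)/2,\ 2^n)\\
D_n\ (n\ge4):&(2n-2,\ 2n),\ (n(n-1)/2,\ 2^{n-1})\\
F_4:&(15,24)\\
E_6:&(16,27),\ (21,72)\\
E_7:&(27,56),\ (33,126),\ (42,576)\\
E_8:&(57,240),\ (78,2160),\ (92,17280).
\end{array}
\]
None of them satisfies the condition.
\end{proof}

\begin{prop}\label{PChain}
Let $(\fg,\fp)$ be of chain type, and let $I_j$ be the image of
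$V_{w_j}$ in the resolution {\rm(A1)}, with $I_{N+1}=0$. Then
$I_j=L_{w_j}$ for $0\le j\le N$, and the sequence
\[
 0\to I_{j+1}\to V_{w_j}\to I_j\to0
\]
splits over $\fp$. In particular, $\delta$ has a section.
\end{prop}

\begin{proof}
Write $V_{w_j}=V(E)$, and let $\varpi$ be the fundamental weight of
$\alpha$, viewed as a character of $\fp$. Let $V_t$ be the module
induced from $E\otimes\C[[t]]$, where $\fp$ acts on the second factor by
$t\varpi$. We twist the action of $\fp$ on $V_t$ by $-t\varpi$. The
projection onto $E\otimes\C[[t]]$ then induces a $\fp$-linear map
\[
 S:V_t\to\nabla(E)\otimes\C[[t]]
\]
which reduces to $S_0$ at $t=0$. The action on its target does not
depend on $t$. On each weight space, $S$ is the matrix of the
contravariant form, up to a constant change of basis.

We compute the order of $\det S$ by (A3). Exactly $N-j$ roots $\gamma$
of $\fn$ satisfy $\langle w_j\rho,\gamma^\vee\rangle>0$. For each of
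them $s_\gamma w_j>w_j$, so $s_\gamma w_j=uw_i$ with $u\in W_\fl$ and
$i\ge j$. The weights
\[
 w_i^{-1}\varpi=w_j^{-1}\big(\varpi-\langle\varpi,\gamma^\vee\rangle\gamma\big)
\]
are distinct from each other and from $w_j^{-1}\varpi$. Thus $i$ takes
each of the values $j+1,\dots,N$ once. Comparing signs gives
$\det u=(-1)^{i-j-1}$. So the orders of $\det S$ on the weight spaces
are the coefficients of
\[
 \sum_{i>j}(-1)^{i-j-1}\ch V_{w_i}=\ch I_{j+1},
\]
where the equality follows from (A1).

On the other hand, $\ker S_0$ contains $I_{j+1}$. The Smith normal form
of $S$ now shows that $\ker S_0=I_{j+1}$ and that all elementary
divisors of $S$ are $1$ or $t$. Hence $I_j$ is simple, $S$ is injective,
and the image of $S$ contains $t\,\nabla(E)\otimes\C[[t]]$.

The map $S_0$ induces a $\fp$-linear embedding
$\phi:I_j\to\nabla(E)$. Since $S_0(m)-S(m)$ is divisible by $t$, the
image of $\phi$ lies in the image of $S$. Let $\sigma$ be the reduction
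of $S^{-1}\phi$ modulo $t$. It is $\fp$-linear and $S_0\sigma=\phi$, so
it splits the sequence. The last assertion is the case $j=1$.
\end{proof}

\begin{prop}\label{PA2}
For the Borel subalgebra of $\fsl_3$, the map $\delta$ has a section.
\end{prop}

\begin{proof}
We regard the Verma modules $V_w$ as submodules of $V$. By (A1), the
kernel of $\delta$ on $V^1$ is
\[
 K=V_{s_1}\cap V_{s_2}=V_{s_1s_2}+V_{s_2s_1},
\]
embedded by $k\mapsto(k,-k)$, and $V_{s_1s_2}\cap V_{s_2s_1}$ is the
simple Verma module $L=V_{s_1s_2s_1}$. Since $L$ is injective, there is
a $\fb$-linear retraction $r_0:V_{s_1}\to L$.

The quotient $V_{s_1}/V_{s_2s_1}$ is the module $V_{w_1}$ of the
projective plane, and its submodule $I_2$ is $K/V_{s_2s_1}$. By
Proposition \ref{PChain}, the projection $K\to K/V_{s_2s_1}$ extends to
a $\fb$-linear map $r_1$ on $V_{s_1}$. Likewise $K\to K/V_{s_1s_2}$
extends to a map $r_2$ on $V_{s_2}$. The map
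\[
 V^1\to L\oplus K/V_{s_2s_1}\oplus K/V_{s_1s_2},\qquad
 (m_1,m_2)\mapsto(r_0m_1,\ r_1m_1,\ -r_2m_2)
\]
is bijective on $K$. Its kernel is therefore a $\fb$-stable complement
of $K$.
\end{proof}

\begin{prop}\label{PNormalized}
Every pair in {\rm(L)} has a normalized section.
\end{prop}

\begin{proof}
We first show that $V'$ is injective in $\cC(\fp)$. It suffices that the
generalized Verma modules in its filtration be simple. For the Borel
subalgebra of $\fsl_3$, $V'$ is the Verma module of highest weight
$-\rho$, which is simple.

For chain type, (\ref{EqCasimir}) gives $|\rho-\gamma|<|\rho|$, so the
integral weight $\rho-\gamma$ is singular. By (A2), each module in the
filtration has the form $T_\mu V_{w_j}$, where $\mu+\rho$ is fixed by
some simple reflection $s$. The composition factors of $V_{w_j}$ are
$L_{w_j}$ and, if $j<N$, $L_{w_{j+1}}$. If $T_\mu L_{w_{j+1}}\ne0$, then
$w_{j+1}s<w_{j+1}$, hence $w_{j+1}s=w_j$. Then $w_js>w_j$ and
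$T_\mu L_{w_j}=0$. Thus $T_\mu V_{w_j}$ has at most one composition
factor.

Now regard $\fg/\fp$ as a submodule of $I$. Let $(i^1,i')$ be the
components of the canonical inclusion $\fg/\fp\to V^1\oplus V'$. By
injectivity, $i'$ extends to $\sigma':I\to V'$. Let $\sigma^1:I\to V^1$
be a section. We claim that it equals $i^1$ on $\fg/\fp$. Otherwise the
image of their difference contains a highest weight vector of $V^1$
which is killed by $\delta$ and has weight $-\gamma$ for a root
$\gamma$. By (\ref{EqCasimir}), $\gamma$ is simple. But $\delta$ is
injective on these weight spaces of $V^1$. Hence $(\sigma^1,\sigma')$ is
a normalized section.
\end{proof}

\section{Obstructions to equivariant homotopies}

We first reduce the problem to maximal parabolic subalgebras and three
further cases. For a simple root $\alpha$, let $\fsl_2(\alpha)$ be the
subalgebra generated by the root vectors $e_\alpha$ and $f_\alpha$.

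\begin{lemma}\label{LDivisible}
\begin{enumerate}
\item The operator $e_\alpha$ is surjective on every highest weight
module of highest weight $-\alpha$.
\item Let $\fp\subset\fp'$ be parabolic, and let $V_{\fp'}$ be the
module induced from the trivial representation of $\fp'$. Every
$\fp$-linear map from $V$ to a module $Z$ in $\cC(\fp')$ factors through
a $\fp'$-linear map $V_{\fp'}\to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. It suffices to treat the Verma module. Over $\fsl_2(\alpha)$ it is a
direct sum of modules $Q\otimes\Delta$, where $Q$ has finite dimension
and $\Delta$ is the Verma module of highest weight $-2$. The operator
$e_\alpha$ is surjective on $\Delta$. Filtering $Q$ by weights shows
that it is surjective on $Q\otimes\Delta$.

2. The kernel of $V\to V_{\fp'}$ is the sum of the modules
$U(\fg)f_\alpha v$ with $\alpha\in\Sigma\setminus\Sigma'$. For such
$\alpha$, the module $Z$ is a direct sum of finite-dimensional
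$\fsl_2(\alpha)$-modules, so $\bigcap_ke_\alpha^kZ=0$. By part 1, our
map vanishes on the kernel.

A linear map between finite-dimensional $\fsl_2$-modules which commutes
with the Borel subalgebra is a highest weight vector of weight zero in
the space of all linear maps, and hence is invariant. Applying this to
each simple root outside $\Sigma'$ shows that the induced map is
$\fp'$-linear.
\end{proof}

\begin{cor}\label{CDescent}
If $(\fg,\fp)$ has a section and $\fp\subset\fp'$, then $(\fg,\fp')$ has
a section.
\end{cor}

\begin{proof}
Extend the section to $V=\C v\oplus I$ by $\sigma(v)=0$, and compose it
with the natural map
$V(\fg/\fp)\to U(\fg)\otimes_{U(\fp')}\fg/\fp'$. By the lemma, the
composite factors through a $\fp'$-linear map on $V_{\fp'}$. This gives
a section, because the natural map is compatible with $\delta$.
\end{proof}

The next lemma is the part of degree zero of the usual wall-crossing
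recursion for extensions of Verma modules; compare \cite{She88}. A
\emph{descent} of $w$ is a simple reflection $s$ with $ws<w$.

\begin{lemma}\label{LWall}
Let $w,y\in W^\fp$, and let $s$ be a descent of $w$.
\begin{enumerate}
\item If $ys\notin W^\fp$, then $\Hom_\fg(V_w,V_y)=0$. In particular,
$\Hom_\fg(V_w,V)\ne0$ implies $s=s_\alpha$ with $\alpha\in\Sigma$.
\item If $ys<y$, then $\Hom_\fg(V_w,V_y)\cong\Hom_\fg(V_{ws},V_{ys})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be the translations to and from the wall of $s$. In
case 1, $V_w$ is a quotient of $T'TV_w$, and
$\Hom(T'TV_w,V_y)=\Hom(TV_w,TV_y)=0$.

In case 2, consider the map $\Hom(TV_w,TV_y)\to\Hom(V_{ws},V_y)$ which
sends $\phi$ to the composite
\[
 V_{ws}\to T'TV_w\xrightarrow{T'\phi}T'TV_y\to V_y .
\]
By adjunction and the sequence (\ref{EqWall}) for $w$, its kernel is
$\Hom(V_w,V_y)$. By the other adjunction and the sequence for $y$, the
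same kernel is $\Hom(V_{ws},V_{ys})$.
\end{proof}

\begin{prop}\label{PMaximal}
Let $\fg$ be simple and $\Sigma=\{\alpha\}$. If $\delta$ has a section,
then $(\fg,\fp)$ is of chain type.
\end{prop}

\begin{proof}
We first show that $I$ is simple. Put $s=s_\alpha$. A nonzero proper
submodule of $I$ would contain a highest weight vector of weight
$w\cdot0$ with $w\ne e,s$. A section maps it to a highest weight vector
of $V_s$. Thus $\Hom(V_w,V)$ and $\Hom(V_w,V_s)$ are both nonzero. By
part 1 of Lemma \ref{LWall}, $s$ is a descent of $w$. By part 2,
$\Hom(V_{ws},V)\ne0$. Since $ws\ne e$, part 1 shows that $s$ is also a
descent of $ws$, which is absurd.

Being simple, $I$ is isomorphic to its contravariant dual $I^\vee$. Take
the relative cohomology of the sequences
\[
 0\to I\to V\to\C\to0,\qquad 0\to\C\to V^\vee\to I^\vee\to0 .
\]
By (A4) we get, for $1\le i\le2N-1$,
\[
 H^{i-1}(\fg,\fl;\C)\cong H^i(\fg,\fl;I)\cong H^i(\fg,\fl;I^\vee)
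 \cong H^{i+1}(\fg,\fl;\C).
\]
So all even Betti numbers of the flag variety, up to degree $2N$, are
equal to one.
\end{proof}

\begin{prop}\label{PAn}
For $\fg=A_n$ with $n\ge3$ and $\Sigma=\{\alpha_1,\alpha_n\}$, the map
$\delta$ has no section.
\end{prop}

\begin{proof}
We use the ambient construction of the critical power of the
sub-Laplacian, as in \cite{GG05}. The flag variety is the hypersurface
$r=\sum_{i=0}^nx_i\xi_i=0$ in $\mathbb P^n\times\mathbb P^{n*}$. Put
$\Box=\sum_i\partial_{x_i}\partial_{\xi_i}$. On functions of total
degree $d$ one has $[\Box,r]=d+n+1$. It follows that
$\Box^n(rf)=r\,\Box^nf$ when $f$ has bidegree $(-1,-1)$. So $\Box^n$
induces an equivariant operator from functions to sections of
$\cO(-n,-n)$.

At the origin, where $x_0=\xi_n=1$ and the other coordinates vanish,
this operator takes the value $(n!)^2$ on $(x_1\xi_1/x_0\xi_n)^n$. Hence
$I$ contains a highest weight vector of weight
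$w\cdot0=-n(\alpha_1+\dots+\alpha_n)$. With $\rho=(n,n-1,\dots,0)$ we
have
\[
 w\rho=(0,n-1,n-2,\dots,1,n),\qquad ws_1\rho=(0,n,n-2,\dots,1,n-1).
\]
The reflection $s_i$ is a descent of $x$ exactly when $n+1-i$ stands to
the right of $n-i$ in $x\rho$. Thus $s_1$ is a descent of $w$, and $s_2$
is a descent of $ws_1$. Since $\alpha_2\notin\Sigma$, Lemma \ref{LWall}
gives
\[
 \Hom(V_w,V_{s_1})\cong\Hom(V_{ws_1},V)=0 .
\]
By symmetry $\Hom(V_w,V_{s_n})=0$. So the highest weight vector does not
lift to one in $V^1$.
\end{proof}

\begin{prop}\label{PRankTwo}
For the Borel subalgebras of $B_2$ and $G_2$, the map $\delta$ has no
section.
\end{prop}

Here every highest weight vector of $I$ does lift, so a different
argument is needed. It is given in Appendix \ref{AppB}.

\section{The geometries which obey the transfer principle}

\begin{theorem}\label{TMain}
Let $G$ be a real semisimple Lie group and $P$ a parabolic subgroup. The
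following statements are equivalent.
\begin{enumerate}
\item Every $G$-equivariant linear differential operator between
homogeneous vector bundles on $G/P$ has a curved analogue on all Cartan
geometries of type $(G,P)$.
\item The same holds for all $G$-equivariant differential operators,
whether linear, multilinear or nonlinear.
\item There is a system of normal charts.
\item For every finite-dimensional $P$-module $E$, the projection
$\bar V(E)\to V(E)$ has a $P$-equivariant section.
\item There is an equivariant homotopy.
\item Every simple factor of $(\fg_\C,\fp_\C)$ belongs to the list
{\rm(L)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{PNormalized}, Lemma \ref{LReal} and Corollary
\ref{CCharts}, statement 6 implies 3 and 4. Proposition \ref{PTransfer}
shows that 3 implies 2, which contains 1.

The implication from 4 to 1 is the observation of \cite{ES97}. A $P$-map
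$F^*\to V(E^*)$ lifts to $\bar V(E^*)$, and an element $a\otimes\lambda$
of this module acts on $\Gamma(E)$, over any Cartan geometry, by
$f\mapsto\lambda(af)$. By Proposition \ref{PNecessary}, 1 implies 5.

Assume 5. By Corollary \ref{CDescent}, applied to parabolic subalgebras
which contain all simple ideals but one, each simple factor has a
section. So let $\fg_\C$ be simple. By the same corollary and
Proposition \ref{PMaximal}, each $\alpha\in\Sigma$ defines a pair of
chain type. If $|\Sigma|=1$, Lemma \ref{LChain} finishes the proof.
Otherwise this lemma leaves only $A_n$ with
$\Sigma=\{\alpha_1,\alpha_n\}$ and the Borel subalgebras of $B_2$ and
$G_2$. Propositions \ref{PAn} and \ref{PRankTwo} exclude all of these
except $A_2$.
\end{proof}

The classical geometric structures correspond to a subclass of the
Cartan geometries. Put $C^k=\Lambda^k(\fg/\fp)^*\otimes\fg$, with the
differential $\partial$, the Kostant codifferential $\partial^*$ and the
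grading $C^k_i$ by homogeneity. The curvature is a function
$\kappa:\cG\to C^2$. The geometry is \emph{regular} if $\kappa$ has only
components of positive homogeneity, and \emph{normal} if
$\partial^*\kappa=0$. Definition \ref{DNatural} applies to this
subclass, the smooth function of jets now being evaluated only on
regular normal geometries.

The positive part of Theorem \ref{TMain} restricts to any subclass. For
the negative part we use the following condition:
\begin{quote}
(R)\quad $\fg_i=0$ for $|i|>2$, and the orbit of the bracket under
$GL(\fg_{-1})\times GL(\fg_{-2})$ is open in
$\Lambda^2\fg_{-1}^*\otimes\fg_{-2}$.
\end{quote}
It holds for almost Hermitian symmetric structures ($\fg_{-2}=0$), for
parabolic contact structures, and for free distributions of step two.

\begin{theorem}\label{TNormal}
Assume {\rm(R)}. Every equivariant linear differential operator has a
curved analogue on the regular normal geometries if and only if the
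conditions of Theorem \ref{TMain} hold.
\end{theorem}

\begin{proof}
We have to carry out the proof of Proposition \ref{PNecessary} within
the regular normal geometries.

Let $\varphi\in\Omega^1(X)\otimes\fg$ satisfy $\partial^*d\varphi=0$. We
claim that, near any point, the family (\ref{EqDeform}) can be made
regular and normal by a smooth change of order $\varepsilon^2$. Its
curvature is $\varepsilon\,d\varphi+O(\varepsilon^2)$, so
$\partial^*\kappa=O(\varepsilon^2)$. By (R), $C^2$ has no negative
homogeneity. The map
\[
 \partial:\ C^1_0=\mathfrak{gl}(\fg_{-1})\oplus\mathfrak{gl}(\fg_{-2})
 \ \to\ C^2_0=\Lambda^2\fg_{-1}^*\otimes\fg_{-2}
\]
is, up to sign, the infinitesimal action on the bracket, and so is
surjective. Hence $\partial^*$ is injective on $C^2_0$, and
$\kappa_0=O(\varepsilon^2)$.

Work in a local trivialization. Replacing $\omega$ by
$\omega+\psi\circ\omega$, where $\psi$ has values in $C^1_0$, preserves
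the distribution defined by $\fg_{-1}$. It transforms the expression
$[\ ,\ ]-\kappa_0$ of the Levi bracket by $1+\psi$. By (R) and the
implicit function theorem, some $\psi=O(\varepsilon^2)$ makes
$\kappa_0$ vanish. Next we remove $(\partial^*\kappa)_i$ successively
for $i=1,2,\dots$, as in \cite[3.1.10--3.1.13]{CS09}. A change by $\psi$
with values in $C^1_i$ adds $\partial\psi$ to $\kappa$, up to higher
homogeneity. So $\psi$ can be taken linear in $(\partial^*\kappa)_i$,
and is again $O(\varepsilon^2)$. This proves the claim.

Differentiating along these families defines $R(\varphi,Y)$ whenever
$\partial^*d\varphi=0$. The result is a linear differential expression
in $\varphi$, is independent of the family, and is $G$-equivariant.

On the sections of the image of $\partial^*$ in
$\Omega^1(X)\otimes\fg$, the operator $\partial^*d$ has an equivariant
differential inverse \cite[Section 5]{CD01}. Put
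\[
 \Pi\varphi=\varphi-(\partial^*d)^{-1}\partial^*d\varphi .
\]
Then $\partial^*d\,\Pi=0$ and $\Pi\,d\xi=d\xi$. The geometries
$\Phi_\varepsilon^*\omega_0$ are flat, hence regular and normal. So
$R(\Pi\varphi,Y)$ is defined for all $\varphi$ and satisfies
(\ref{EqGauge}). The rest of the proof of Proposition \ref{PNecessary}
is unchanged.
\end{proof}

For example, the transfer principle fails for conformal structures of
even dimension at least four, and for almost quaternionic structures.
Among the parabolic contact structures it holds exactly for the contact
projective ones, those of type $G_2$, and those of dimension three.

\section{Natural ordering prescriptions}

Let $E$ and $E'$ be $P$-modules. An \emph{ordering prescription} is a
sequence of bidifferential operators
\[
 \rho^k:\Gamma\big(S^k(\fg/\fp)\otimes\Hom(E,E')\big)\times\Gamma(E)
 \to\Gamma(E')
\]
such that $\rho^k(A,\cdot)$ has order at most $k$ and has $A$ as its
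symbol of order $k$. As in \cite{Bor02}, locality is part of the
definition.

\begin{cor}\label{COrdering}
Suppose that all simple factors of $(\fg_\C,\fp_\C)$ belong to {\rm(L)}.
For arbitrary $E$ and $E'$, every $G$-equivariant ordering prescription
on $G/P$ is the restriction of a natural ordering prescription.
\end{cor}

\begin{proof}
Apply $(*)$ to each $\rho^k$. Suppose that $f$ has vanishing
$(k-1)$-jet at the point below $u$. Then the same holds for
$f\circ\Exp_u$ at $o$, and the two terms of order $k$ agree. So the
transferred operator gives the contraction of this term with $A(u)$.
This is the required condition on order and symbol.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For any two natural vector bundles of order one in dimension
$m\ge2$, a natural projectively invariant ordering prescription exists
if and only if an $\fsl(m+1,\R)$-equivariant one exists on $\R^m$.
\item Let $p+q\ge3$ be odd. For any two bundles associated to
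representations of $CO(p,q)$, a natural conformally invariant ordering
prescription exists if and only if an
$\mathfrak{so}(p+1,q+1)$-equivariant one exists on $\R^{p,q}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $G=PGL(m+1,\R)$ or $G=PO(p+1,q+1)$. The Levi factor of $P$ is then
$GL(m,\R)$ or $CO(p,q)$. Evaluated at the origin, a $\fg$-equivariant
prescription gives $\fp$-equivariant bilinear maps on finite jets.
Averaging over the finitely many components of $P$ preserves the symbol
condition and gives a $G$-equivariant prescription. Now apply Corollary
\ref{COrdering} to the normal Cartan connection, which depends naturally
on a finite jet of the structure. The converse follows by restricting to
the flat structure.
\end{proof}

For densities, part 1 is the theorem of \cite{MR05}; with \cite{LO99} it
gives Lecomte's conjecture, first proved in \cite{Bor02}. No weight is
excluded here, and the bundles need not be completely reducible.

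\section*{Open problems}
\addcontentsline{toc}{section}{Open problems}

\begin{enumerate}
\item For types outside (L) which do not satisfy (R), we have shown that
the transfer principle fails on the class of all Cartan geometries. We
have not decided it on the regular normal ones. Quaternionic contact
structures of dimension greater than seven are a natural first case.

\item Our normal charts are formal. Do they converge for real-analytic
geometries, at least for a suitable homotopy?

\item Proposition \ref{PChain} obtains the homotopy as a limit. Is there
an integral formula for it on the adjoint variety of $G_2$?

\item The notion of equivariant homotopy makes sense on every
homogeneous space. Which non-parabolic homogeneous spaces have one?
\end{enumerate}

\appendix

\section{Generalized Verma modules}\label{AppA}

Let $\fg$ be complex and let $\fb\subset\fp$ be a Borel subalgebra. Then
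$\Sigma$ is the set of simple roots which are not roots of $\fl$. Let
$\rho$ be half the sum of the positive roots, and put
$w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $W^\fp$ be the set of minimal
representatives of $W_\fl\backslash W$. If $s$ is a descent of
$w\in W^\fp$, then $ws\in W^\fp$. We write $V(\lambda)$ for the
generalized Verma module with $\fl$-dominant highest weight $\lambda$.
For $w\in W^\fp$ we put $V_w=V(w\cdot0)$ and denote its simple quotient
by $L_w$. Thus $V=V_e$.

\medskip\noindent{\bf(A1)} There is an exact sequence, the generalized
Bernstein--Gelfand--Gelfand resolution \cite{Lep77},
\[
 \dots\to\bigoplus_{w\in W^\fp,\ \ell(w)=2}V_w\to
 \bigoplus_{w\in W^\fp,\ \ell(w)=1}V_w\to V\to\C\to0 .
\]

\medskip\noindent{\bf(A2)} See \cite[Chapters 7 and 9]{Hum08}. Let $\mu$
be integral with $\mu+\rho$ dominant. The translation functor $T_\mu$
from the principal block to the block of $\mu$ is exact. It sends $V_w$
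to $V(w\cdot\mu)$ if $w\cdot\mu$ is $\fl$-dominant, and to zero
otherwise. All generalized Verma modules in the block of $\mu$ arise in
this way. The module $T_\mu L_w$ is simple if every simple reflection
fixing $\mu+\rho$ is a descent of $w$, and is zero otherwise.

Suppose that $\mu+\rho$ lies on the wall of a single simple reflection
$s$. Put $T=T_\mu$, and let $T'$ be its left and right adjoint. Then
$TV_y=0$ if $ys\notin W^\fp$. If $ws<w$, then $TV_{ws}\cong TV_w$, and
the adjunction maps form an exact sequence
\begin{equation}\label{EqWall}
 0\to V_{ws}\to T'TV_w\to V_w\to0 .
\end{equation}

\medskip\noindent{\bf(A3)} Let $\fp$ be maximal, with fundamental weight
$\varpi$, and let $\lambda$ be integral and $\fl$-dominant. Jantzen's
determinant formula \cite{Jan77} gives the order at $t=0$ of the
determinant of the contravariant form of $V(\lambda+t\varpi)$ on the
space of weight $\nu+t\varpi$. It is the coefficient of $e^\nu$ in
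\[
 \sum_\gamma\chi(s_\gamma\cdot\lambda).
\]
The sum runs over the roots $\gamma$ of $\fn$ with
$\langle\lambda+\rho,\gamma^\vee\rangle>0$. Here
$\chi(u\cdot\mu)=\det(u)\ch V(\mu)$ for $u\in W_\fl$ and $\fl$-dominant
$\mu$, and $\chi$ vanishes on the other integral weights.

\medskip\noindent{\bf(A4)} The relative cohomology $H^*(\fg,\fl;\C)$ is
the cohomology of the complex flag variety. Its dimension in degree $2j$
is the number of elements of length $j$ in $W^\fp$. Poincar\'e duality
and Shapiro's lemma (see \cite{KV95}) give
\[
 H^i(\fg,\fl;V)\cong H_{2N-i}(\fn)^\fl,\qquad
 H^i(\fg,\fl;V^\vee)\cong H^i(\fn^-)^\fl .
\]
By the action of the grading element, the first space vanishes for
$i<2N$ and the second for $i>0$.

\section{Proof of Proposition \ref{PRankTwo}}\label{AppB}

Let $\alpha$ be the short and $\beta$ the long simple root. Then
$\langle\alpha,\beta^\vee\rangle=-1$ and
$\langle\beta,\alpha^\vee\rangle=-p$, with $p=2$ or $p=3$. Write $E,F$
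for $e_\alpha,f_\alpha$ and $e,f$ for $e_\beta,f_\beta$. A vector of
weight $-i\alpha-j\beta$ is said to have \emph{bidegree} $(i,j)$. Put
$y=fv$ and consider the Verma submodules
\[
 Y=U(\fg)y\ \supset\ Y'=U(\fg)F^{p+1}y\ \supset\
 Y''=U(\fg)f^pF^{p+1}y
\]
of $V$. The quotient $Y/Y'$ is locally finite for $\fsl_2(\alpha)$, and
$Y'/Y''$ is locally finite for $\fsl_2(\beta)$. All bidegrees in $Y'$
have $i\ge p+1$, and all those in $Y''$ have $j\ge p+1\ge3$.

Suppose that a section exists. Its component in $V_{s_\beta}\cong Y$,
extended by zero on $v$, is a $\fb$-linear map $\pi:V\to Y$ with
$\pi(y)=y$. Let $Z$ be the part of $Y'$ of bidegree $(2p,2)$. We shall
show that $\pi$ is the identity on $Z$ and also kills a nonzero vector
of $Z$.

\medskip\noindent
1. \emph{The map $\pi$ preserves $Y'$, and commutes with $F$ on the part
of $Y$ where $j\le2$.}

By part 2 of Lemma \ref{LDivisible}, the composite $V\to Y\to Y/Y'$
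vanishes on $U(\fg)Fv$ and commutes with $F$. Thus
\begin{equation}\label{EqPi}
 \pi\big(U(\fg)Fv\big)\subset Y',\qquad [\pi,F](V)\subset Y' .
\end{equation}
The Serre relation $(\mathrm{ad}\,F)^{p+1}f=0$ gives
$Y'\subset U(\fg)Fv$, so $\pi(Y')\subset Y'$.

The operator $[\pi,F]$ commutes with $e$, and $eY=Y$ by part 1 of the
same lemma. Hence
\[
 [\pi,F](Y)\subset\bigcap_ke^kY'\subset Y'' .
\]
Since $[\pi,F]$ preserves $j$, it vanishes on $Y$ for $j\le2$. In
particular $\pi(F^ky)=F^ky$ for all $k$.

\medskip\noindent
2. \emph{The map $\pi$ fixes $u=fF^{2p}y\in Z$.}

The part of $Y'/Y''$ with $i=2p$ is a finite-dimensional
$\fsl_2(\beta)$-module. Its highest weight is $2p-2$, and the
corresponding weight space is spanned by $F^{2p}y$. Its lowest weight
space has bidegree $(2p,2p-1)$ and is therefore spanned by
$f^{2p-2}F^{2p}y$. Since $Y''\cap Z=0$, it follows that
\[
 Z\cap e^{2p-3}Y'=\C u .
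\]
By step 1 this line is stable under $\pi$. The vector
$eu=(2p-2)F^{2p}y$ is nonzero and fixed by $\pi$. Hence $\pi(u)=u$.

\medskip\noindent
3. \emph{The map $\pi$ is the identity on $Z$.}

The space $Z$ is spanned by the vectors $F^kfF^{2p-k}y$ with
$0\le k\le p-1$. We have $[E,f]=0$ and
\[
 EF^ly=l(p-l+1)F^{l-1}y,
\]
where the coefficient is nonzero for $l\ge p+2$. So these spanning
vectors are nonzero multiples of $F^kE^ku$. They are fixed by $\pi$, by
steps 1 and 2.

\medskip\noindent
4. \emph{The map $\pi$ kills a nonzero vector of $Z$.}

Put $z_0=f^2Fv$. The Serre relation $(\mathrm{ad}\,f)^2F=0$ shows that
$z_0\in Y$. By (\ref{EqPi}), $\pi(z_0)\in Y'$. Its bidegree is $(1,2)$,
so $\pi(z_0)=0$. By step 1, $\pi$ also kills $z=F^{2p-1}z_0$. This
vector is nonzero because $V$ is free over $U(\fn^-)$, which has no zero
divisors.

Finally, $z_0$ is a highest weight vector of weight $2p-2$ for
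$\fsl_2(\alpha)$. Its image in the locally finite module $Y/Y'$ is
therefore killed by $F^{2p-1}$. Thus $z\in Y'$, and $z$ has bidegree
$(2p,2)$. This contradicts step 3.\hfill$\Box$

\end{document}
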